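\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sW}{\mathscr W}
\newcommand{\sM}{\mathscr M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfN}{\mathsf N}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfn}{\mathsf n}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\iso}{\mathrm{iso}}

\newtheorem{theorem}{Theorem}[subsection]
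\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title[Quantized Weyl algebras and $q$-holonomic link invariants]{Quantized Weyl algebras, PBW bases, and the $q$-holonomicity of quantum link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g g$ be a simple Lie algebra or a basic classical Lie superalgebra, with rational parameter in type $D(2,1;\alpha)$. We prove that the quantum invariants of a link colored by typical finite dimensional $U_q(\g g)$-modules are $q$-holonomic functions of the highest weights. For Lie algebras this settles the case of $G_2$, left open by Garoufalidis and L\^e in 2005. For superalgebras it was conjectured by Brown and Geer, who proved it for $\g{sl}(2|1)$. We also prove that the structure constants of $U_q(\g g)$ in a PBW basis, and the transition matrices between PBW bases, are $q$-holonomic. Our main tool is a quantized Weyl algebra built as a deformed twisted tensor product. We show that it contains enough diagonal operators to control all $q$-difference operators in the PBW exponents.
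\end{abstract}

\maketitle

\section{Introduction}

Holonomicity is the classical way of saying that a function of several variables satisfies a maximally overdetermined system of linear equations. It goes back to Bernstein \cite{Be72}, and it was carried over to recurrences and $q$-difference equations by Zeilberger \cite{Ze90} and Sabbah \cite{Sa93}. We begin with the $q$-version. Let $\Bbbk$ be a field and let $q\in\Bbbk^\times$ be of infinite order. The quantum torus $\T_r$ acts on functions $f:\Z^r\to\Bbbk$ through the invertible operators
\[
(\sfS_if)(m):=f(m-e_i),\qquad (\sfM_if)(m):=q^{m_i}f(m).
\]
Let $\T_{r,n}$ be the span of the $\sfM^a\sfS^b$ with all $|a_i|,|b_i|\leq n$. We call $f$ \emph{$q$-holonomic}, or just \emph{holonomic}, if
\[
\dim(\T_{r,n}f)=O(n^r).
\]
Such a function satisfies, in each variable, a nontrivial linear recurrence with coefficients polynomial in $q^{m_1},\dots,q^{m_r}$.

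Garoufalidis and L\^e \cite{GL05} proved that the colored Jones function is $q$-holonomic, a fact on which the formulation of the AJ conjecture \cite{Ga04} depends. In \cite[Thm 6]{GL05} they extended this to the Reshetikhin--Turaev invariants \cite{RT90} of every simple Lie algebra except $G_2$. They expected the result for $G_2$ as well, but could not show that the PBW structure constants are $q$-holonomic in that type \cite[Rem. 7.1]{GL05}. The same exception occurs in \cite[Thm 3]{Si08}. More recently Brown and Geer \cite{BG24} proved $q$-holonomicity for the typical modules of $\g{sl}(2|1)$, and conjectured it for basic Lie superalgebras in general \cite[Conj. 3.7]{BG24}. Our first main result answers both questions.

From now on $\g g$ is a complex simple Lie algebra or one of the Lie superalgebras
\[
\g{gl}(m|n),\quad \g{sl}(m|n)\ (m\neq n),\quad \g{osp}(m|2n),\quad F(4),\quad G(3),\quad D(2,1;\alpha)\ (\alpha\in\Q\setminus\{0,-1\}).
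\]
As usual, $\g{gl}(n|n)$ stands in for $\g{psl}(n|n)$. We use the distinguished Borel subalgebra, with Cartan subalgebra $\g h$ and Weyl vector $\rho$. Fix a lattice $P\subset\g h^*$ that contains the roots and on which the suitably scaled invariant form is integral. For a Lie algebra we take the weight lattice. We set $\Bbbk:=\C(\!(\hbar)\!)$ and $q^c:=e^{c\hbar}$ for $c\in\C$.

A weight $\la$ is \emph{dominant} if the simple $\g g$-module of highest weight $\la$ is finite dimensional. It is \emph{typical} if $(\la+\rho,\beta)\neq0$ for all isotropic roots $\beta$, which is automatic for a Lie algebra. For such $\la$ let $V(\la)$ be the corresponding module over $U:=U_q(\g g)$.

Let $\cL$ be a framed oriented link with $s$ components. We write $J_\cL(\la_1,\dots,\la_s)$ for its Reshetikhin--Turaev invariant with colors $V(\la_1),\dots,V(\la_s)$. Cutting the first component open gives a $(1,1)$-tangle, which acts on $V(\la_1)$ by a scalar $J'_\cL(\la_1,\dots,\la_s)$. If $\g g$ has isotropic roots then $J_\cL$ vanishes, and $J'_\cL$ is the invariant of interest. We set both functions equal to zero unless all the $\la_j$ are typical and dominant.

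\begin{thmx}\label{thmA}
For every framed oriented link $\cL$ and all $\la_1^0,\dots,\la_s^0\in\g h^*$, the functions $J_\cL$ and $J'_\cL$ are $q$-holonomic on $(\la_1^0+P)\times\cdots\times(\la_s^0+P)$. In particular, the colored Jones function of type $G_2$ is $q$-holonomic.
\end{thmx}

The cosets account for the continuous parameter of typical modules in type I. In Subsection \ref{sub:rem} we treat this parameter as a formal variable, and we explain why $\alpha$ has to be rational. Atypical and reducible colors are covered by Theorem \ref{thm:fam} whenever their weight multiplicities are holonomic. We do not verify that hypothesis for all atypical simple modules.

We compare Theorem \ref{thmA} with earlier methods. The proofs in \cite{GL05,BG24} write the $R$-matrix as a multiple sum of $q$-hypergeometric terms, and so they depend on closed formulas. The same is true of the proof for the colored HOMFLYPT function in \cite{GLL18}. Skein-theoretic proofs were found in \cite{BD25,Bel25,JR25}, for groups of semisimple rank one. Our argument needs no closed commutation formula between root vectors, and it is the same in every type.

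Our second main result removes the obstruction identified in \cite{GL05}. Let $\sA$ be the negative part of $U$, and write $u\mapsto u^\pm$ for its two standard embeddings into $U$. The algebra $\sA$ has a nondegenerate symmetric bilinear form and an orthogonal basis
\[
x^a:=x_1^{a_1}\cdots x_N^{a_N},
\]
where the $x_k$ are root vectors. Here $a_k\in\{0,1\}$ if the root of $x_k$ is isotropic, and $a_k\geq 0$ otherwise. We call $(x_1,\dots,x_N)$ a \emph{PBW system}; see Definition \ref{dfn:PBW}.

\begin{thmx}\label{thmB}
The following are $q$-holonomic functions of all their indices.
\begin{itemize}
\item[(i)] The structure constants of $U$ in the basis $(x^a)^-K_\mu(x^b)^+$.
\item[(ii)] The transition matrix between the bases of $\sA$ given by two PBW systems.
\item[(iii)] The matrices of the braiding of two Verma modules and of its inverse, as functions of the PBW exponents and of the highest weights.
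\end{itemize}
\end{thmx}

For Lie algebras the matrices in (ii) also describe the intertwiners between Soibelman's representations \cite{KOY13}.

Our third main result compares two algebras of operators on $\sA$. The first is intrinsic. It is the algebra $\sB$ generated by the left multiplications and their adjoints, and for a Lie algebra it is Kashiwara's $q$-boson algebra \cite{Ka91}. The second depends on the PBW system. Set $(m)_\zeta:=1+\zeta+\cdots+\zeta^{m-1}$ and
\[
t_kx^a:=x^{a+e_k},\qquad \del_kx^a:=(a_k)_{q_k}\,x^{a-e_k},\qquad \sfN_kx^a:=q_k^{a_k}x^a,
\]
where $q_k\in\pm q^\Z$ is attached to the root of $x_k$, and $x^a:=0$ if $a$ is out of range. A \emph{monomial} is a diagonal operator $x^a\mapsto\zeta_1^{a_1}\cdots\zeta_N^{a_N}x^a$ with all $\zeta_k\in\pm q^\Z$. Let $\sW$ be the algebra generated by the $t_k$, the $\del_k$ and the monomials. The degree filtrations $\sB_n$ and $\sW_n$ are defined in Subsection \ref{sub:BW}.

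\begin{thmx}\label{thmC}
The following statements hold.
\begin{itemize}
\item[(i)] $\sW$ contains $\sB$, as well as the right multiplications and their adjoints.
\item[(ii)] For each $k$ there is a monomial $\sfm_k$, involving only $a_1,\dots,a_{k-1}$, such that $\sfm_kt_k$, $\sfm_k\del_k$ and $\sfm_k^2\sfN_k$ belong to $\sB$.
\item[(iii)] There are a constant $C$ and subspaces $\sE_n\subseteq\sW$ with $\dim\sE_n\leq C$ such that $\sW_n\subseteq\sB_{Cn}\sE_n$ for all $n\geq1$.
\end{itemize}
\end{thmx}

Holonomicity is a growth condition with respect to $\sW$, while the product of $\sA$ satisfies simple identities only with respect to $\sB$. Part (iii) lets us pass from one algebra to the other.

The idea behind Theorem \ref{thmC} comes from Letzter, Sahi and Salmasian \cite{LSS22}. They construct a quantized Weyl algebra on quantum matrices as a deformed twisted tensor product of coordinates and derivations. They then show that it contains a cone of Cartan elements, namely the operators that record the degrees in a chain of nested submatrices \cite[Secs. 4--5]{LSS22}. Part (ii) is the analogue of that statement for the chain of subalgebras cut out by a PBW system.

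We also use several other known ideas. The reduction from finite dimensional modules to Verma modules by a character formula follows \cite[Sec. 7]{GL05}. Realizations of quantum groups by $q$-difference operators appear in \cite{ANO94,KOY13}, and the induction in Section \ref{sec:C} resembles Cauchon's deletion of derivations \cite{Ca03}. Braidings are expressed through the structure maps of a Nichols algebra in \cite{GK23}.

The paper is organized as follows. Section \ref{sec:hol} collects the closure properties of holonomic functions, and Section \ref{sec:U} fixes our conventions on quantum groups. Theorems \ref{thmC}, \ref{thmB} and \ref{thmA} are proved in Sections \ref{sec:C}, \ref{sec:B} and \ref{sec:A}, in that order. Section \ref{sec:not} is an index of notation. Throughout, $C$ denotes a positive integer that is independent of $n$ and may change from one occurrence to the next.

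\section{\texorpdfstring{$q$}{q}-holonomic functions}\label{sec:hol}

\subsection{Closure properties}
The next proposition is well known \cite{Sa93,GL16}. Since our ground field is larger than the usual one, we give a proof.

\begin{prp}\label{prp:clos}
Holonomic functions are closed under the following operations.
\begin{itemize}
\item[(i)] Linear combinations and external products $f(m)g(m')$.
\item[(ii)] Composition with an affine map $\Z^p\to\Z^r$, and pointwise products.
\item[(iii)] The summation $m\mapsto\sum_{m'}f(m,m')$, provided that $f(m,\cdot)$ has finite support for every $m$.
\end{itemize}
\end{prp}

\begin{proof}
\textbf{Step 1.} Part (i) is clear. So is invariance under affine automorphisms of $\Z^r$, because they normalize $\T_r$ and distort its filtration at most linearly.

\textbf{Step 2.} Let $f$ be holonomic on $\Z^r$, and let $g$ be obtained from $f$ either by setting $m_r=0$ or by summing over $m_r$. Choose $w_1,\dots,w_p\in\T_{r-1,n}$ such that the $w_ig$ are linearly independent, and put $e(z):=\prod_{0<|j|\leq n}(z-q^j)$.

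In the first case set $f_{ij}:=\sfS_r^je(\sfM_r)w_if$, and let $\Phi_l$ be restriction to $m_r=l$. In the second case set $f_{ij}:=\sfM_r^je(\sfS_r)w_if$ and $\Phi_l(h):=\sum_{m_r}q^{-lm_r}h$. In both cases
\[
\Phi_l(f_{ij})=\delta_{jl}\,e(1)\,w_ig\qquad\text{for }0\leq j,l\leq n.
\]
Since $e(1)\neq0$, the $f_{ij}$ are linearly independent. Hence $p(n+1)\leq\dim\T_{r,2n}f=O(n^r)$, and $g$ is holonomic. Iterating, we obtain (iii).

\textbf{Step 3.} Let $\phi$ be affine. By Step 1 the function $f(m'+\phi(m))$ is holonomic in $(m,m')$, and by Step 2 so is its restriction to $m'=0$. A pointwise product is an external product composed with the diagonal map. This proves (ii).
\end{proof}

\subsection{Elementary functions and holonomic maps}
An \emph{index set} is a disjoint union of finitely many copies of $\Z^r$, for example a coset of a finitely generated abelian group. A function on a subset of an index set is holonomic if its extension by zero is holonomic on each copy of $\Z^r$. A subset is \emph{semilinear} if it is a finite Boolean combination of sets given by rational linear inequalities and congruences.

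\begin{lem}\label{lem:elem}
The following functions are holonomic.
\begin{itemize}
\item[(i)] Any function on $\Z$ that is killed by a nonzero element of $\T_1$.
\item[(ii)] The indicator function of a semilinear set.
\item[(iii)] $c^m$ for $c\in\Bbbk^\times$, and $\zeta^{m(m-1)/2}$ and $\zeta^{mm'}$ for $\zeta\in\pm q^\Z$.
\item[(iv)] $((m)_\zeta!)^{\pm1}$ on $m\geq0$, for $\zeta\in\pm q^\Z\setminus\{\pm1\}$.
\end{itemize}
\end{lem}

\begin{proof}
The algebra $\T_1$ is a domain. If a nonzero element of $\T_{1,e}$ kills $f$, then $\dim\T_{1,n}f\leq\dim\T_{1,n}-\dim\T_{1,n-e}=O(n)$. This is (i). It applies to periodic functions and to the step function, so Proposition \ref{prp:clos} gives (ii).

Each one-variable function in (iii) and (iv) is a sum of two functions, supported on the even and on the odd integers. Each summand satisfies a two-term recurrence for all but finitely many $m$, and factors $\sfM-q^{m_0}$ remove the exceptions. Finally, $mm'=\binom{m+m'}2-\binom m2-\binom{m'}2$.
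\end{proof}

By (ii), Proposition \ref{prp:clos} extends to arbitrary index sets. Consider vector spaces with bases labelled by subsets of index sets, and a linear map between them that may depend on a parameter in a further index set. We call the map \emph{holonomic} if its matrix is a holonomic function of the row, the column and the parameter. By Proposition \ref{prp:clos}, compositions and tensor products of holonomic maps are holonomic.

\section{The algebras \texorpdfstring{$\sA$ and $U$}{A and U}}\label{sec:U}

\subsection{The algebra \texorpdfstring{$\sA$}{A}}\label{sub:A}
We absorb the sign rule by making parity part of the weight. Set $\Lambda:=\g h^*\times\Z/2$ and $\Lambda_0:=P\times\Z/2$, and define a symmetric bicharacter on $\Lambda$ by
\[
\chi\big((\la,i),(\mu,j)\big):=(-1)^{ij}q^{(\la,\mu)}.
\]
On $\Lambda_0\times\Lambda_0$ it takes values in $\pm q^\Z$. By Lemma \ref{lem:elem}(iii) it is holonomic on any product of two cosets of $\Lambda_0$.

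We regard a root, together with its parity, as an element of $\Lambda_0$. The simple roots $\alpha_i$ generate a free abelian group $Q$, with positive cone $Q^+$ and height function $\hgt$. For $\nu=\alpha_{i_1}+\cdots+\alpha_{i_p}$ put
\[
\varpi(\nu):=\prod_{j<l}\chi(\alpha_{i_j},\alpha_{i_l}).
\]
This depends only on $\nu$, and $\varpi^{\pm1}$ is holonomic on $Q^+$.

The algebra $\sA$ is defined as in \cite[Ch. 1]{Lu93}, using $\chi$. It is $Q^+$-graded, with generators $\theta_i$ of degree $\alpha_i$, and $|u|$ denotes the degree of $u$. Its coproduct $\uD$ makes the $\theta_i$ primitive and is multiplicative for the product
\[
(u\otimes v)(u'\otimes v')=\chi(|v|,|u'|)\,uu'\otimes vv'.
\]
It carries a symmetric form with $(1,1)=1$, $(\theta_i,\theta_j)=\delta_{ij}$ and $(uv,w)=(u\otimes v,\uD w)$. The defining relations of $\sA$ are those that make this form nondegenerate. The anti-automorphism $\sigma$ that fixes the $\theta_i$ is an isometry, and the antipode of $\sA$ is $u\mapsto(-1)^{\hgt|u|}\varpi(|u|)\sigma(u)$.

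Let $\sfL(u)$ and $\sfR(u)$ be left and right multiplication by $u$, and let $\dagger$ denote the adjoint. Put $\sfL_i:=\sfL(\theta_i)$, $\sfD_i:=\sfL_i^\dagger$ and $\sfD_i':=\sfR(\theta_i)^\dagger$. Then $\sfD_i\theta_j=\sfD'_i\theta_j=\delta_{ij}$, and
\begin{equation}\label{eq:leib}
\begin{aligned}
\sfD_i(uv)&=\sfD_i(u)v+\chi(\alpha_i,|u|)\,u\sfD_i(v),\\
\sfD'_i(uv)&=\chi(\alpha_i,|v|)\,\sfD'_i(u)v+u\sfD'_i(v).
\end{aligned}
\end{equation}

\subsection{PBW systems}\label{sub:PBW}
Let $\beta_1,\dots,\beta_N$ be an ordering of the positive roots that are not twice an odd root, and set $q_k:=\chi(\beta_k,\beta_k)$. If $\beta_k$ is isotropic then $q_k=-1$, and we put $h_k:=2$. Otherwise $q_k$ has infinite order, and we put $h_k:=\infty$. Set
\[
I:=\{k:h_k=\infty\},\qquad d:=|I|.
\]

\begin{dfn}\label{dfn:PBW}
A \emph{PBW system} consists of such an ordering and of elements $x_k\in\sA$ of degree $\beta_k$ with the following properties.
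\begin{itemize}
\item[(P1)] The $x^a$ with $0\leq a_k<h_k$ form a basis of $\sA$, and $x_k^2=0$ if $h_k=2$.
\item[(P2)] For $k<l$, the element $x_lx_k-\chi(\beta_k,\beta_l)x_kx_l$ is a linear combination of ordered products of $x_{k+1},\dots,x_{l-1}$.
\item[(P3)] $(x^a,x^b)=\delta_{ab}\prod_kc_k^{a_k}(a_k)_{q_k}!$ for some $c_k\in\Bbbk^\times$.
\item[(P4)] For each $k$, some linear form on $Q$ is positive on $\beta_1,\dots,\beta_k$ and negative on $\beta_{k+1},\dots,\beta_N$.
\end{itemize}
\end{dfn}

PBW systems exist. For a Lie algebra, every reduced expression of the longest element of the Weyl group gives one, by \cite[Chs. 38, 40]{Lu93} and \cite{LS91}. For a superalgebra, $\sA$ is a Nichols algebra of diagonal type whose positive roots are the $\beta_k$ \cite{Ya94,AAY11}. Properties (P1)--(P3) are proved in \cite[Secs. 3--4]{An15} for every Nichols algebra with symmetric diagonal braiding and finite root system, the $x_k$ being iterated $\chi$-commutators of the $\theta_i$. The ordering used there is convex, so it comes from a reduced expression of the longest element of the Weyl groupoid \cite[Sec. 2]{An15}.

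In both cases (P4) follows from the reduced expression. If $w$ is its initial segment of length $k$, then $w^{-1}$ makes exactly $\beta_1,\dots,\beta_k$ negative, so we may take $-\hgt\circ\, w^{-1}$.

If $(x_1,\dots,x_N)$ is a PBW system, then so is $(\sigma x_N,\dots,\sigma x_1)$. We call it the \emph{reversed system}. Its basis consists of the $\sigma(x^a)$.

The exponents $a$ range over a subset of the index set $\Z^d\times\{0,1\}^{N-d}$. By (P3) and Lemma \ref{lem:elem}, the functions $(x^a,x^a)^{\pm1}$ are holonomic.

\subsection{The algebra \texorpdfstring{$U$}{U} and its braiding}\label{sub:U}
The algebra $U$ is generated by the group algebra of $\Lambda_0$, with basis $K_\mu$, and by elements $E_i$ and $F_i$. We write $K_i:=K_{\alpha_i}$. The relations are
\begin{gather*}
K_\mu E_i=\chi(\mu,\alpha_i)E_iK_\mu,\qquad K_\mu F_i=\chi(\mu,\alpha_i)^{-1}F_iK_\mu,\\
E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i^{-1}),
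\end{gather*}
together with those that make $\theta_i\mapsto E_i$ and $\theta_i\mapsto F_i$ extend to homomorphisms $u\mapsto u^+$ and $u\mapsto u^-$. The elements $(x^a)^-K_\mu(x^b)^+$ form a basis of $U$. The coproduct is
\[
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i,\qquad K_\mu\mapsto K_\mu\otimes K_\mu.
\]
Up to rescaling the $F_i$, this is the quantum group of \cite{Lu93,KT91,Ya94} with the parity operator adjoined. For odd $i$ the usual $F_i$ and $K_i$ have been multiplied by that operator. This turns supercommutators into commutators and removes the signs from tensor products.

Let $\cO$ be the category of $\Lambda$-graded $U$-modules $V=\bigoplus V[\la]$ such that $K_\mu$ acts on $V[\la]$ by $\chi(\mu,\la)$, each $V[\la]$ is finite dimensional, and the weights lie in finitely many sets $\la-Q^+$. It contains the Verma modules $M(\la)$, with bases $(x^a)^-v_\la$, and their simple quotients $L(\la)$.

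The braiding $V\otimes W\to W\otimes V$ is $\Theta\circ\Pi$, where $\Pi(v\otimes w):=\chi(\la,\mu)^{-1}w\otimes v$ for $v\in V[\la]$ and $w\in W[\mu]$, and
\begin{equation}\label{eq:Theta}
\Theta=\sum_a\frac{(-1)^{\hgt|x^a|}}{(x^a,x^a)}\,(x^a)^-\otimes(x^a)^+,\qquad
\Theta^{-1}=\sum_a\frac{\varpi(|x^a|)}{(x^a,x^a)}\,(\sigma x^a)^-\otimes(x^a)^+.
\end{equation}
The first formula is the standard quasi-$R$-matrix; see \cite[Chs. 4, 32]{Lu93} and \cite{KT91,Ya94}. The second follows from it because the antipode of $\sA$ is the convolution inverse of the identity. On any given vector both sums are finite. The opposite convention for the braiding merely replaces a link by its mirror image.

\section{The \texorpdfstring{$q$}{q}-Weyl algebra and the proof of Theorem \ref{thmC}}\label{sec:C}

\subsection{The algebras \texorpdfstring{$\sB$ and $\sW$}{B and W}}\label{sub:BW}
By \eqref{eq:leib} we have
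\[
\sfD_i\sfL_j=\chi(\alpha_i,\alpha_j)\,\sfL_j\sfD_i+\delta_{ij}.
\]
This is the cross relation of a deformed twisted tensor product, as in \cite[Sec. 2]{LSS22}. Let $\sA_{\leq n}$ be the span of the words of length at most $n$ in the $\theta_i$, and set
\[
\sB_n:=\operatorname{span}\{\sfL(u)\sfL(v)^\dagger:u,v\in\sA_{\leq n}\}.
\]
The cross relation gives $\sB_n\sB_{n'}\subseteq\sB_{n+n'}$ and $\sB=\bigcup_n\sB_n$. Moreover $\sB_n^\dagger=\sB_n$, and $\dim\sA_{\leq n}=O(n^d)$ by (P1).

The algebra $\sW$ is generated by all the $t_k$ and $\del_k$, together with the diagonal operators $q^{\pm a_k}$ and $(-1)^{a_k}$ for $k\in I$. Let $\sW_n$ be the span of the products of at most $n$ of these generators. By (P3) we have $t_k^\dagger=c_k\del_k$, so $\sW_n^\dagger=\sW_n$. Generators with different indices commute, and
\begin{equation}\label{eq:rank1}
1+(q_k-1)t_k\del_k=\sfN_k,\qquad \del_kt_k-t_k\del_k=\sfN_k.
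\end{equation}

The $t_k$ and $\del_k$ with $k\notin I$ generate a full matrix algebra $\sW^\iso$ of finite dimension. Let $\sM\cong(\{\pm1\}\times\Z)^d$ be the group of monomials in the variables $a_k$ with $k\in I$. The \emph{size} of an element of $\sM$ is the largest absolute value of its coordinates in $\Z^d$. Every monomial is the product of an element of $\sM$ and an invertible element of $\sW^\iso$.

By \eqref{eq:rank1}, every element of $\sW_n$ is a linear combination of operators
\begin{equation}\label{eq:normal}
\omega\,\sfm\prod_{k\in I}s_k^{i_k},
\end{equation}
where $\omega\in\sW^\iso$, $\sfm\in\sM$ has size at most $Cn$, $s_k\in\{t_k,\del_k\}$ and $0\leq i_k\leq n$. In particular,
\begin{equation}\label{eq:dimW}
\dim\sW_n=O(n^{2d}).
\end{equation}

\subsection{Multiplication operators belong to \texorpdfstring{$\sW$}{W}}
Let $\sA^{(k)}$ be the subalgebra generated by $x_k,\dots,x_N$, with $\sA^{(N+1)}:=\Bbbk$. For homogeneous $u\in\sA^{(k+1)}$ put
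\[
\delta_k(u):=ux_k-\chi(\beta_k,|u|)\,x_ku.
\]
We have $\delta_k(uv)=u\delta_k(v)+\chi(\beta_k,|v|)\delta_k(u)v$, so $\delta_k$ preserves $\sA^{(k+1)}$ by (P2). It is locally nilpotent. Indeed, the linear form in (P4) is nonpositive on the degrees of $\sA^{(k+1)}$, and it is positive on $|u|+j\beta_k$ for large $j$.

Write $z:=\chi(\beta_k,|u|)$. Induction on $m$, using the $q$-Pascal rule, gives
\begin{equation}\label{eq:ore}
u\,x_k^m=\sum_{j=0}^m\binom mj_{q_k}z^{m-j}\,x_k^{m-j}\,\delta_k^j(u)\qquad\text{for }0\leq m<h_k.
\end{equation}
By descending induction on $k$, it follows that $\sA^{(k)}$ is spanned by the $x^a$ with $a_1=\cdots=a_{k-1}=0$. For $u\in\sA^{(k)}$ we may therefore define an operator on $\sA$ by
\[
\sfL^{(k)}(u)\,x^a:=x_1^{a_1}\cdots x_{k-1}^{a_{k-1}}\,u\,x_k^{a_k}\cdots x_N^{a_N}.
\]
It acts only on the exponents $a_k,\dots,a_N$. Note that $\sfL^{(1)}=\sfL$ and $\sfL^{(k)}(x_k)=t_k$. For homogeneous $u\in\sA^{(k+1)}$, formula \eqref{eq:ore} says that
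\begin{equation}\label{eq:rec}
\sfL^{(k)}(u)=\sum_{j=0}^{p}\frac{1}{(j)_{q_k}!}\;z^{a_k}\,\del_k^{\,j}\;\sfL^{(k+1)}\big(\delta_k^j(u)\big)
\end{equation}
for some finite $p<h_k$ depending on $u$. Here $z^{a_k}$ denotes a monomial.

\begin{proof}[Proof of Theorem \ref{thmC}(i)]
The algebra $\sA^{(k)}$ is generated by $x_k$ and $\sA^{(k+1)}$. By \eqref{eq:rec} and descending induction on $k$, we obtain $\sfL^{(k)}(\sA^{(k)})\subseteq\sW$. Hence $\sfL(\sA)\subseteq\sW$. The same statement for the reversed system gives $\sfR(u)=\sigma\,\sfL(\sigma u)\,\sigma\in\sW$. Finally, $\sW$ is stable under $\dagger$.
\end{proof}

\subsection{Diagonal operators in \texorpdfstring{$\sB$}{B}}
For $k=1$, the first identity in \eqref{eq:rank1} shows that $\sfN_1\in\sB$. This is the rank one case of the formula for Cartan elements in \cite{LSS22}. We now propagate it along the chain $\sA^{(1)}\supset\sA^{(2)}\supset\cdots$.

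\begin{proof}[Proof of Theorem \ref{thmC}(ii)]
We prove the following claim by induction on $k$.
\begin{itemize}
\item[$(*_k)$] For every homogeneous $u\in\sA^{(k)}$ there is a monomial $\sfm$ in $a_1,\dots,a_{k-1}$ such that $\sfm\,\sfL^{(k)}(u)\in\sB$.
\end{itemize}
For $k=1$ we take $\sfm=1$. Now assume $(*_k)$.

\textbf{Step 1.} Taking $u=x_k$, we get a monomial $\sfm_k$ with $\sfm_kt_k\in\sB$. It is self-adjoint and commutes with $t_k$ and $\del_k$. Since $\sB^\dagger=\sB$, we also have $\sfm_k\del_k\in\sB$. By \eqref{eq:rank1}, the commutator of these two elements is
\[
\sfn_k:=\sfm_k^2\sfN_k\in\sB.
\]
Thus $(*_k)$ implies the assertion of the theorem for the index $k$.

\textbf{Step 2.} Let $u\in\sA^{(k+1)}$ be homogeneous, and choose $\sfm$ as in $(*_k)$. By \eqref{eq:rec} we have $b:=\sfm\,\sfL^{(k)}(u)=b_0+\cdots+b_p$ with $p<h_k$, where $b_j$ lowers $a_k$ by $j$ and does not change $a_1,\dots,a_{k-1}$. Hence $b_j\sfn_k=q_k^j\,\sfn_kb_j$, and
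\[
\sum_{j=0}^pq_k^{ij}\,\sfn_k^{\,p}\,b_j=\sfn_k^{\,p-i}\,b\,\sfn_k^{\,i}\in\sB\qquad\text{for }0\leq i\leq p.
\]
The scalars $1,q_k,\dots,q_k^p$ are distinct because $p<h_k$. Inverting the Vandermonde matrix, we find that
\[
\sfn_k^{\,p}\,b_0=\sfn_k^{\,p}\,\sfm\,z^{a_k}\,\sfL^{(k+1)}(u)\in\sB.
\]
Since $\sfn_k^{\,p}\sfm z^{a_k}$ is a monomial in $a_1,\dots,a_k$, this proves $(*_{k+1})$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thmC}}
For $k\in I$ let $\bar\sfn_k\in\sM$ be obtained from $\sfn_k$ by dropping the isotropic variables. It involves only the variables $a_l$ with $l\leq k$, and its factor in $a_k$ is $q_k^{a_k}$, where $q_k$ has infinite order. By triangularity, the $\bar\sfn_k$ freely generate an abelian subgroup of finite index in $\sM$. Let $\Gamma$ be a set of coset representatives.

Consider an operator $w$ of the form \eqref{eq:normal}. Monomials commute with the $s_k$ up to scalars. Writing $s_k=\sfm_k^{-1}(\sfm_ks_k)$ and collecting the monomials on the left, we get
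\[
w=\omega'\,\sfm'\,b,\qquad b:=\prod_{k\in I}(\sfm_ks_k)^{i_k}\in\sB_{Cn},
\]
where $\omega'\in\sW^\iso$ and $\sfm'\in\sM$ has size at most $Cn$. Hence $\sfm'\in\Gamma\prod_k\bar\sfn_k^{\,e_k}$ with $|e_k|\leq C_1n$, for a fixed integer $C_1$. Set
\[
\sE_n:=\sW^\iso\cdot\operatorname{span}(\Gamma)\cdot\prod_{k\in I}\bar\sfn_k^{-C_1n}.
\]
Its dimension does not depend on $n$. The algebra $\sW^\iso$ commutes with $\sM$ and contains every $\bar\sfn_k\sfn_k^{-1}$. Therefore
\[
w\in\sE_n\cdot\prod_{k\in I}\sfn_k^{\,e_k+C_1n}\cdot b\subseteq\sE_n\sB_{Cn},
\]
because the exponents $e_k+C_1n$ lie between $0$ and $2C_1n$. Thus $\sW_n\subseteq\sE_n\sB_{Cn}$. The spaces $\sW_n$, $\sE_n$ and $\sB_{Cn}$ are stable under $\dagger$, so taking adjoints proves Theorem \ref{thmC}(iii). \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

\subsection{A criterion for multilinear forms}
In the next lemma each tensor factor may carry its own PBW system, and hence its own algebra $\sW$. The number $d$ is the same for all of them.

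\begin{lem}\label{lem:crit}
Let $\varphi$ be a linear form on $\sA^{\otimes p}$ such that $\dim(\varphi\circ\sW_n^{\otimes p})=O(n^{pd})$. Then $\varphi(x^{a^1}\otimes\cdots\otimes x^{a^p})$ is a holonomic function of $(a^1,\dots,a^p)$.
\end{lem}

\begin{proof}
Write $x^{\mathbf a}$ for the basis vectors of $\sA^{\otimes p}$. For a linear form $\psi$ put $\hat\psi(\mathbf a):=\psi(x^{\mathbf a})/(x^{\mathbf a},x^{\mathbf a})$, extended by zero. Fix one of the $pd$ unbounded variables $a_k$, and let $\sfS$ and $\sfM$ be the corresponding generators of $\T_{pd}$. By (P3),
\[
\widehat{\psi\circ\del_k}=c_k^{-1}\,\sfS\hat\psi,\qquad \widehat{\psi\circ q^{\pm a_k}}=\sfM^{\pm1}\hat\psi.
\]
The first identity also holds for $a_k\leq0$, where both sides vanish.

Let $\sfS_*$ be the product of all $pd$ shifts. The space $\sfS_*^n\T_{pd,n}$ involves only nonnegative powers of the shifts. Hence $\sfS_*^n\T_{pd,n}\hat\varphi$ is contained in the image of $\varphi\circ\sW_{Cn}^{\otimes p}$ under $\psi\mapsto\hat\psi$. As $\sfS_*$ is invertible, $\dim\T_{pd,n}\hat\varphi=O(n^{pd})$. So $\hat\varphi$ is holonomic for each value of the isotropic exponents. It remains to multiply by $(x^{\mathbf a},x^{\mathbf a})$.
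\end{proof}

\subsection{The structure maps of \texorpdfstring{$\sA$}{A}}

\begin{prp}\label{prp:prod}
The product and the coproduct of $\sA$ are holonomic. So are the maps $\sA\otimes\sA\to\sA$ that send $u\otimes w$ to $\sfL(u)^\dagger w$ and to $\sfR(u)^\dagger w$.
\end{prp}

\begin{proof}
Up to the factors $(x^a,x^a)^{\pm1}$, all four matrices are given by the form $\varphi(u\otimes v\otimes w):=(uv,w)$. We check the hypothesis of Lemma \ref{lem:crit}. Let $\mathsf G_i$ be the monomial $u\mapsto\chi(\alpha_i,|u|)u$. From \eqref{eq:leib} and associativity we get
\begin{align}
\varphi\circ(1\otimes1\otimes\sfD_i)&=\varphi\circ(\sfL_i\otimes1\otimes1),\label{eq:r1}\\
\varphi\circ(1\otimes1\otimes\sfL_i)&=\varphi\circ(\sfD_i\otimes1\otimes1+\mathsf G_i\otimes\sfD_i\otimes1),\label{eq:r2}\\
\varphi\circ(1\otimes\sfL(u)\otimes1)&=\varphi\circ(\sfR(u)\otimes1\otimes1).\label{eq:r3}
\end{align}
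By Theorem \ref{thmC}(i), every operator on the right hand sides lies in $\sW$.

\textbf{Step 1.} We eliminate the third factor. Operators on different factors commute, so \eqref{eq:r1} and \eqref{eq:r2} can be applied to a word in the $\sfL_i$ and $\sfD_i$ one letter at a time. This gives
\[
\varphi\circ(1\otimes1\otimes\sB_n)\subseteq\varphi\circ(\sW_{Cn}\otimes\sW_{Cn}\otimes1).
\]
By Theorem \ref{thmC}(iii) in the third factor, there is a constant $C_1$ such that
\[
\varphi\circ\sW_n^{\otimes3}\subseteq\varphi\circ(\sW_{n'}\otimes\sW_{n'}\otimes\sE_n),\qquad n':=C_1n.
\]

\textbf{Step 2.} We eliminate the multiplications from the second factor. By Theorem \ref{thmC}(iii), $\sW_{n'}$ lies in the span of $\sfL(\sA_{\leq Cn})\,\sfL(\sA_{\leq Cn})^\dagger\,\sE_{n'}$. We now use \eqref{eq:r3} and the inclusion $\sfR(\sA_{\leq n})\subseteq\sW_{Cn}$ to obtain
\[
\varphi\circ\sW_n^{\otimes3}\subseteq\varphi\circ\big(\sW_{Cn}\otimes\sfL(\sA_{\leq Cn})^\dagger\sE_{n'}\otimes\sE_n\big).
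\]
By \eqref{eq:dimW}, the right hand side has dimension $O(n^{2d}\cdot n^d)=O(n^{3d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
Let $\sW$ and $\sW'$ belong to the two systems, and put $\varphi(u\otimes w):=(u,w)$. The algebra $\sB$ is the same for both systems, and $\varphi\circ(b\otimes1)=\varphi\circ(1\otimes b^\dagger)$ for $b\in\sB$. We apply Theorem \ref{thmC}(iii) to the first system and Theorem \ref{thmC}(i) to the second. This gives
\[
\varphi\circ(\sW_n\otimes\sW'_n)\subseteq\varphi\circ(\sE_n\otimes\sW'_{Cn}).
\]
The right hand side has dimension $O(n^{2d})$, so Lemma \ref{lem:crit} applies.
\end{proof}

Taking the second system to be the reversed one, we see that $\sigma$ is holonomic.

\subsection{The straightening formula}
The next lemma is the usual product formula in a Drinfeld double, written in our normalization.

\begin{lem}\label{lem:str}
Let $y,u\in\sA$ be homogeneous, and write $(\uD\otimes1)\uD y=\sum y_1\otimes y_2\otimes y_3$ with homogeneous terms. Then
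\[
y^+u^-=\sum(-1)^{\hgt|y_1|}\,\frac{\chi(|y_3|,|y_3|-|u|)}{\varpi(|y_3|)}\,\big(\sfR(y_1)^\dagger\,\sfL(\sigma y_3)^\dagger u\big)^-\,K_{-|y_1|}\,y_2^+\,K_{|y_3|}.
\]
\end{lem}

\begin{proof}
The relations of $U$ and \eqref{eq:leib} give
\[
E_iu^--u^-E_i=K_i(\sfD_iu)^--(\sfD'_iu)^-K_i^{-1}.
\]
Let $w$ lie in the subalgebra generated by the $K_\mu$ and the $E_j$. Then left multiplication by $E_i$ on $U$ is the sum of the operators
\begin{gather*}
X_i(u^-w):=-(\sfD'_iu)^-K_i^{-1}w,\qquad Y_i(u^-w):=u^-E_iw,\\
Z_i(u^-w):=\chi(\alpha_i,\alpha_i-|u|)\,(\sfD_iu)^-K_iw.
\end{gather*}
The operators $\sfD_i$ and $\sfD'_j$ commute, because their adjoints do. With $\chi_{ij}:=\chi(\alpha_i,\alpha_j)$, it follows that
\[
Y_iX_j=\chi_{ij}X_jY_i,\qquad Z_iX_j=\chi_{ij}X_jZ_i,\qquad Z_iY_j=\chi_{ij}Y_jZ_i.
\]
These are the relations between the three factors of the twisted tensor cube. Hence $y^+$ acts by $\sum X(y_1)Y(y_2)Z(y_3)$, where $X$, $Y$ and $Z$ are extended multiplicatively to words. For a word $y$ we have $Y(y)(u^-w)=u^-y^+w$, and
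\begin{align*}
X(y)(u^-w)&=(-1)^{\hgt|y|}\,(\sfR(y)^\dagger u)^-K_{-|y|}w,\\
Z(y)(u^-w)&=\varpi(|y|)^{-1}\chi(|y|,|y|-|u|)\,(\sfL(\sigma y)^\dagger u)^-K_{|y|}w.
\end{align*}
In particular these operators depend only on the image of $y$ in $\sA$. Now take $w=1$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thmB}}
Lemma \ref{lem:str} expresses $y\otimes u\mapsto y^+u^-$ through $\uD$, $\sigma$, the two adjoint multiplications and diagonal factors. All of these are holonomic, by Proposition \ref{prp:prod}, Theorem \ref{thmB}(ii) and Lemma \ref{lem:elem}. To multiply two basis elements of $U$, we apply this map in the middle, move the $K_\mu$ at the cost of values of $\chi$, and multiply twice in $\sA$. This proves (i).

Let $\la$ range over a coset of $\Lambda_0$, and identify $M(\la)$ with $\sA$. The action of $y^-$ is left multiplication. The action of $y^+$ is given by the terms of Lemma \ref{lem:str} in which $y_2$ has degree zero, with $K_\mu$ replaced by $\chi(\mu,\la)$. So both action maps $\sA\otimes M(\la)\to M(\la)$ are holonomic, with $\la$ as a parameter. The maps $\Pi^{\pm1}$ are holonomic too. Formula \eqref{eq:Theta} and Proposition \ref{prp:clos}(iii) now give (iii). \qed

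\section{Proof of Theorem \ref{thmA}}\label{sec:A}

\subsection{Traces on weight spaces}\label{sub:tr}
We present $\cL$ as the closure of a braid $\tau$ on $m$ strands, with the blackboard framing. Any framing can be reached by stabilizations. Let $c(i)$ be the component that contains the $i$-th strand. After conjugating $\tau$ we may assume that $c(1)=1$.

For $V_1,\dots,V_s\in\cO$, the braid $\tau$ acts on $\mathbf V:=V_{c(1)}\otimes\cdots\otimes V_{c(m)}$ and preserves its weight spaces, which are finite dimensional. Let $p_\eta$ be the projection of the first factor onto its weight space of weight $\eta$. Set
\[
T_{\xi,\eta}(V_1,\dots,V_s):=\operatorname{tr}\big(p_\eta\circ\tau\,\big|\,\mathbf V[\xi]\big).
\]
The pivotal element of the ribbon structure acts on vectors of weight $\xi$ by $\gamma(\xi)$, for a character $\gamma:\Lambda\to\Bbbk^\times$. For finite dimensional colors the invariants are a quantum trace and a partial quantum trace:
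\begin{equation}\label{eq:JJ}
J_\cL=\sum_{\xi,\eta}\gamma(\xi)\,T_{\xi,\eta},\qquad J'_\cL=\sum_\xi\gamma(\xi-\la_1)\,T_{\xi,\la_1}.
\end{equation}
In the second formula $V_1$ is a highest weight module of highest weight $\la_1$, and the scalar is read off on its highest weight vector.

\begin{lem}\label{lem:add}
Suppose that $\ch V_j=\sum_\mu\kappa_j(\mu)\ch M(\mu)$ for $1\leq j\leq s$, where each $\kappa_j$ is supported in finitely many sets $\la-Q^+$. Then
\[
T_{\xi,\eta}(V_1,\dots,V_s)=\sum_{\mu_1,\dots,\m{u}_s}\kappa_1(\mu_1)\cdots\kappa_s(\mu_s)\,T_{\xi,\eta}\big(M(\mu_1),\dots,M(\mu_s)\big),
\]
and only finitely many terms are nonzero.
\end{lem}

\begin{proof}
We replace one module at a time. Fix $\xi$, $\eta$ and all colors except the $j$-th, and write $T(V)$ for the resulting function of that color.

\textbf{Step 1.} We show that $T(V)=T(V')+T(V/V')$ for a submodule $V'$. Filter $\mathbf V$ by the number of positions in $c^{-1}(j)$ whose entry lies in $V'$. The associated graded space is a direct sum over the subsets $X\subseteq c^{-1}(j)$, with $V'$ in the positions $X$ and $V/V'$ in the other positions of $c^{-1}(j)$.

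The projection $p_\eta$ preserves each summand. By naturality of the braiding, $\tau$ permutes the summands according to its action on $c^{-1}(j)$, which is a single cycle. So only $X=c^{-1}(j)$ and $X=\varnothing$ contribute to the trace.

\textbf{Step 2.} Let $\Omega$ be a finite union of sets $\la-Q^+$ that contains the weights of $V_j$ and the support of $\kappa_j$. We consider only modules with weights in $\Omega$. There are finitely many ways to write $\xi$ as a sum of possible weights of the factors. Hence there is a finite set $\Omega_0\subseteq\Omega$ such that $T(V)=0$ whenever $V$ has no weight in $\Omega_0$. We enlarge it so that $(\Omega_0+Q^+)\cap\Omega=\Omega_0$.

Every $V$ has a finite filtration in which each quotient either is some $L(\nu)$ with $\nu\in\Omega_0$ or has no weight in $\Omega_0$. To see this, take a vector of maximal weight in $\Omega_0$, pass to the simple quotient of the submodule it generates, and use induction on $\sum_{\nu\in\Omega_0}\dim V[\nu]$.

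The characters of the $L(\nu)$ with $\nu\in\Omega_0$, restricted to $\Omega_0$, form a unitriangular matrix. By Step 1, $T(V)$ is therefore a linear function of the restriction of $\ch V$ to $\Omega_0$. Since $M(\mu)$ has no weight in $\Omega_0$ for $\mu\in\Omega\setminus\Omega_0$, the lemma follows.
\end{proof}

\subsection{Holonomic families of modules}\label{sub:fam}

\begin{dfn}
A \emph{holonomic family} is a family of finite dimensional modules $V(n)\in\cO$, where $n$ ranges over an index set, such that all weights lie in one coset of $\Lambda_0$ and the function $(n,\mu)\mapsto\dim V(n)[\mu]$ is holonomic.
\end{dfn}

\begin{theorem}\label{thm:fam}
Color the components of $\cL$ by holonomic families $V_1(n_1),\dots,V_s(n_s)$. Then $T_{\xi,\eta}(V_1(n_1),\dots,V_s(n_s))$ is holonomic in $(n_1,\dots,n_s,\xi,\eta)$. In particular, the Reshetikhin--Turaev invariant is holonomic in $(n_1,\dots,n_s)$.
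\end{theorem}

\begin{proof}
\textbf{Step 1.} By (P1) we have $\ch V_j(n)=\sum_\mu\kappa_j(n,\mu)\ch M(\mu)$, where
\[
\sum_\mu\kappa_j(n,\mu)e^\mu=\ch V_j(n)\prod_{k\in I}(1-e^{-\beta_k})\prod_{k\notin I}\,\sum_{i\geq0}(-1)^ie^{-i\beta_k}.
\]
For fixed $(n,\mu)$, the coefficient of $e^\mu$ on the right is a finite signed sum of shifted weight multiplicities. So $\kappa_j$ is holonomic by Proposition \ref{prp:clos}.

\textbf{Step 2.} By Theorem \ref{thmB}(iii), the action of $\tau$ on $M(\mu_{c(1)})\otimes\cdots\otimes M(\mu_{c(m)})$ is a holonomic map with parameters $\mu_1,\dots,\mu_s$. The number $T_{\xi,\eta}(M(\mu_1),\dots,M(\mu_s))$ is the sum of its diagonal entries over the exponents $(a^1,\dots,a^m)$ that satisfy
\[
\sum_i\big(\mu_{c(i)}-|x^{a^i}|\big)=\xi,\qquad \mu_1-|x^{a^1}|=\eta.
\]
These conditions are semilinear, and they have finitely many solutions for fixed $(\mu_1,\dots,\mu_s,\xi,\eta)$. Hence this trace is holonomic in $(\mu_1,\dots,\mu_s,\xi,\eta)$.

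\textbf{Step 3.} The first assertion follows from Steps 1 and 2, Lemma \ref{lem:add} and Proposition \ref{prp:clos}. For fixed $n_1,\dots,n_s$ the modules are finite dimensional, so $T_{\xi,\eta}$ has finite support in $(\xi,\eta)$. The second assertion then follows from \eqref{eq:JJ} and Proposition \ref{prp:clos}(iii).
\end{proof}

\subsection{Completing the proof of Theorem \ref{thmA}}
We identify $\la\in\g h^*$ with $(\la,0)\in\Lambda$, and we use three classical facts.

First, the dominant weights are described by finitely many linear equations, inequalities and integrality conditions \cite[Thm 8]{Kac77}. So the typical dominant weights form a semilinear subset of each coset $\la^0+P$.

Second, for such $\la$ the module $V(\la)$ is a highest weight module with the same character as its classical counterpart. See \cite{Lu93} for Lie algebras and \cite{Zh93,Ge07} for superalgebras.

Third, this character is given by the formula of Weyl and Kac \cite{Kac78}:
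\begin{equation}\label{eq:Kac}
\ch V(\la)=\sum_{w\in W}\operatorname{sgn}(w)\,\ch M(w\cdot\la).
\end{equation}
Here $W$ is the Weyl group of the even part of $\g g$, and $w\cdot\la$ is the element of $\la+Q$ that lies over $w(\la+\rho)-\rho\in\g h^*$. By (P1), our Verma modules have the classical characters.

Put $V(\la):=0$ for all other $\la\in\la^0+P$. For each $w$, the pairs $(\la,\nu)$ with $\la$ typical dominant and $\nu=w\cdot\la$ form a semilinear set. The function $\dim M(\nu)[\mu]$ counts the exponents $a$ with $|x^a|=\nu-\mu$, so it is holonomic. By \eqref{eq:Kac}, the $V(\la)$ form a holonomic family. Theorem \ref{thm:fam} now shows that $T_{\xi,\eta}$ is holonomic in $(\la_1,\dots,\la_s,\xi,\eta)$. By \eqref{eq:JJ} and Proposition \ref{prp:clos}, so are $J_\cL$ and $J'_\cL$. \qed

\subsection{Remarks on the statement}\label{sub:rem}

\begin{rmk}
If a holonomic function takes values in a subfield that contains $q$, then it is holonomic over that subfield, because linear independence is preserved by extension of scalars. In particular, the recurrences for $G_2$ can be taken with coefficients in $\Q(q)$.
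\end{rmk}

\begin{rmk}
The modified invariant of \cite{GP10} is the product of $J'_\cL$ and the modified dimension of $V(\la_1)$. The latter is a constant times a product of factors $(q^{\ell(\la_1)}-q^{-\ell(\la_1)})^{\pm1}$, where $\ell$ is affine with integral linear part on $P$. By Lemma \ref{lem:elem}(i), the modified invariant is holonomic as well.
\end{rmk}

\begin{rmk}
In type I a typical highest weight has a free complex coordinate $a$, and one may regard $z:=q^a$ as a formal variable on which the quantum torus acts by multiplication and by $z\mapsto qz$. Theorem \ref{thmA} implies holonomicity in this sense too.

Indeed, divide $J'_\cL$ by the factor contributed by the values $\chi(\la_i,\la_j)^{\pm1}$ at the crossings. This factor and its inverse are holonomic on each coset. By Lemma \ref{lem:str} and Lemma \ref{lem:add}, for fixed discrete coordinates the quotient is a Laurent polynomial in the variables $z$. Linearly independent functions of this kind stay independent when each $z$ is restricted to a set $q^{a^0+\Z}$ with $a^0$ irrational. So the growth bound on the coset implies the same bound for the formal variables.
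\end{rmk}

\begin{rmk}
The rationality of $\alpha$ cannot be dropped for $D(2,1;\alpha)$. For an unknot with framing one, $J'_\cL$ is the twist $q^{\pm(\la,\la+2\rho)}$. If $\alpha$ is irrational, then along a suitable ray of typical dominant weights this has the form $c'c^mq^{em^2}$ with $e\notin\Q$. Such a sequence satisfies no recurrence with coefficients polynomial in $q^m$.
\end{rmk}

\section{Appendix: index of notation}\label{sec:not}

\noindent\textbf{Introduction:} $\T_r$, $\T_{r,n}$, $\sfS_i$, $\sfM_i$, $P$, $V(\la)$, $J_\cL$, $J'_\cL$, $x^a$, $(m)_\zeta$, $t_k$, $\del_k$, $\sfN_k$, $\sB$, $\sW$.

\smallskip
\noindent\textbf{Subsection \ref{sub:A}:} $\Lambda$, $\Lambda_0$, $\chi$, $Q$, $\varpi$, $\sA$, $\uD$, $\sigma$, $\sfL$, $\sfR$, $\dagger$, $\sfD_i$, $\sfD'_i$.

\smallskip
\noindent\textbf{Subsection \ref{sub:PBW}:} $\beta_k$, $q_k$, $h_k$, $I$, $d$, $c_k$.

\smallskip
\noindent\textbf{Subsection \ref{sub:U}:} $U$, $u^\pm$, $\cO$, $M(\la)$, $L(\la)$, $\Pi$, $\Theta$.

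\smallskip
\noindent\textbf{Subsection \ref{sub:BW}:} $\sA_{\leq n}$, $\sB_n$, $\sW_n$, $\sW^\iso$, $\sM$.

\smallskip
\noindent\textbf{Subsection \ref{sub:tr}:} $\tau$, $c(i)$, $T_{\xi,\eta}$, $\gamma$.

\end{document}
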